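\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cont}{\mathrm{Cont}_0(\Sigma,\xi)}
\newcommand{\RFH}{\mathrm{RFH}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\ast@}{}
\newcommand{\astd}{\alpha_{\mathrm{st}}}

\title{Translated points and V-shaped Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Albers and Merry on translated points
of contactomorphisms of exactly fillable contact manifolds. Translated points
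appear as ordinary periodic orbits of a perturbed V-shaped Hamiltonian, so no
perturbed Rabinowitz action functional is needed. The genericity statements
follow from a finite dimensional count. We prove the statement about local
contactomorphisms for Darboux charts that preserve the contact form, and we
show by an example on $S^3$ that it is false for charts that preserve only the
contact structure.
\end{abstract}

\section{Introduction}

Throughout, $\Sigma$ is a closed connected manifold of dimension $2n-1$ with a
contact form $\alpha$. We write $\xi=\ker\alpha$ for the contact structure,
$\phi^\alpha_t$ for the Reeb flow, and $\Cont$ for the identity component of
the contactomorphism group. A property is \textbf{generic} if it holds on a
countable intersection of $C^\infty$-open dense subsets of the Baire space
$\Cont$. The following notion is due to Sandon \cite{San}.

\begin{defn}
Let $\psi$ be a contactomorphism with $\psi^*\alpha=\rho\alpha$, $\rho>0$. We
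call $(x,\tau)\in\Sigma\times\R$ a \textbf{translated pair} of $\psi$ if
\[
\psi(x)=\phi^\alpha_\tau(x)\qquad\text{and}\qquad\rho(x)=1 .
\]
Then $x$ is a \textbf{translated point} and $\tau$ is a \textbf{time shift}.
The point determines the shift unless it lies on a closed Reeb orbit.
\end{defn}

\begin{defn}\label{def:local}
Let $\astd=dz-y\cdot dx$ on $\R^{2n-1}$. A \textbf{strict Darboux chart} is an
embedding $\mathtt{x}:\Omega\to\Sigma$ with $\mathtt{x}^*\alpha=\astd$, where
$\Omega\subseteq\R^{2n-1}$ is a ball, or any open set whose intersections with
the lines parallel to the $z$-axis are connected. A contactomorphism is
\textbf{local} if its support lies in the image of such a chart.
\end{defn}

An \textbf{exact filling} of $\Sigma$ is a Liouville domain $(M,\lambda)$ with
$\partial M=\Sigma$ and $\lambda|_\Sigma=\alpha$. We denote its completion by
$X$, and by $\RFH(\Sigma,X)$ the Rabinowitz Floer homology of Cieliebak and
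Frauenfelder \cite{CF}, with $\mathbb{Z}_2$-coefficients. Our aim is to reprove
the main theorem of \cite{AM}.

\begin{thm}[Albers--Merry]\label{thm:main}
Assume that $\Sigma$ has an exact filling with completion $X$.
\begin{enumerate}
\item Every local contactomorphism $\psi\neq\id$ has a translated point in the
interior of its support.
\item If $\RFH(\Sigma,X)\neq0$, then each $\psi\in\Cont$ has a translated
point.
\item If $\dim\RFH(\Sigma,X)=\infty$, then each $\psi\in\Cont$ has infinitely
many translated points, or one on a closed Reeb orbit.
\item If $\dim\Sigma\geq3$ and $\alpha$ is non-degenerate, then for generic
$\psi\in\Cont$ no translated point lies on a closed Reeb orbit.
\item For generic $\psi\in\Cont$ and all $1\leq l<m$, the iterates $\psi^l$ and
$\psi^m$ have no translated point in common.
\end{enumerate}
\end{thm}

Statements 2--5 are exactly those of \cite{AM}. Statement 1 differs from the
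wording there, which allows any chart $\mathtt{x}:\R^{2n-1}\to\Sigma$ that
preserves the contact \emph{structure}. In that generality the statement is
false.

\begin{prop}\label{prop:example}
On $S^3$ with its standard contact form there is a contactomorphism
$\psi\neq\id$ with no translated point in the interior of its support, which is
the end point of a contact isotopy compactly supported in an open set
contactomorphic to $(\R^3,\ker\astd)$.
\end{prop}

\begin{rem}
The proof in \cite{AM} shrinks $\psi$ by a dilation of the chart. Dilations
preserve translated points for $\astd$, but in general not for
$\mathtt{x}^*\alpha$. Whatever the chart, the shrunken maps are eventually
local in the sense of Definition~\ref{def:local}, by Darboux's theorem for
contact forms. So statement 1 covers them.
\end{rem}

\begin{rem}
Our proofs of statements 1, 4 and 5 do not use the filling. In statement 3 we
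show that the set of time shifts is unbounded.
\end{rem}

Here is the idea behind statements 2 and 3. The symplectization
$S\Sigma=\Sigma\times(0,\infty)$, with $\lambda=r\alpha$, embeds in $X$, and
$\psi$ has the \textbf{lift}
\[
\varphi(x,r)=(\psi(x),r/\rho(x)).
\]
As Sandon observed, translated pairs are the solutions of
\begin{equation}\label{eq:pair}
\varphi(x,1)=(\phi^\alpha_\tau(x),1).
\end{equation}
Compose $\varphi$ with the time-one map of the Hamiltonian $\frac\mu2(r-1)^2$.
Since $\varphi$ commutes with scaling in $r$, a fixed point $(x,r)$ of the
composition is a solution of \eqref{eq:pair} with $\tau=\mu(1-r)$. By a theorem
of Cieliebak, Frauenfelder and Oancea \cite{CFO}, such V-shaped Hamiltonians
compute $\RFH(\Sigma,X)$ as $\mu\to\infty$. Composing with a cut-off of
$\varphi$ changes them by an amount bounded independently of $\mu$, and a
bounded change is invisible in the limit.

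The original proof \cite{AM} uses the perturbed Rabinowitz action functional of
Albers and Frauenfelder \cite{AF}. It requires compactness, transversality and
invariance for that functional, a theorem of Kang \cite{Kang} for degenerate
critical points, and further transversality arguments on loop spaces for
statements 4 and 5. Later proofs of versions of statements 2 and 3, by Merry
and Uljarevi\'c \cite{MU} and by Cant \cite{Cant1}, first build a Floer theory
for Hamiltonians that are not radial at infinity. Their hypotheses concern
symplectic homology, and are related to $\RFH$ through \cite{CFO}. We need
\cite{CFO} too, but beyond it only the basic properties of Hamiltonian Floer
homology. That theorem is substantial. However, it involves no
contactomorphism, and it serves only to restate the hypothesis on $\RFH$.

Several ideas below are borrowed. The cut-off lift comes from \cite{AM}.
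Detecting leaf-wise intersections by composing with a Hamiltonian that is steep
near the hypersurface goes back to Hofer \cite{Hof} and Ginzburg \cite{Gin};
see also Venkatesh \cite{Ven}. Our use of stability under bounded changes
parallels the barcode argument of \cite{Cant1}. Lemma~\ref{lem:generic} is a
form of multijet transversality, and a similar finite dimensional family is
used by Gong and Hu \cite{GH}. Statement 1 reduces to a Euclidean result which,
for maps isotopic to the identity, is due to Bhupal \cite{Bhu} and Sandon
\cite{San}. Proposition~\ref{prop:example} was suggested by Cant's
contactomorphisms of spheres without translated points \cite{Cant2}.

\section{Proofs}

We use the conventions of \cite{CFO}. Thus $i_{X_G}d\lambda=-dG$, the flow of
$G$ is $\phi^G_t$, and the action of a loop $v$ is
\[
\mathcal{A}_G(v)=\int_0^1\big(\lambda(\dot v)-G(t,v)\big)\,dt .
\]
On $S\Sigma$ a function $f(r)$ generates the flow
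$(x,r)\mapsto(\phi^\alpha_{tf'(r)}(x),r)$. The lifts of contact isotopies are
the flows of the Hamiltonians $G=rh_t(x)$, and these satisfy $\lambda(X_G)=G$.

We begin with the only transversality result that we need.

\begin{lem}\label{lem:generic}
Let $P$ be a manifold and let $v_j,w_j:P\to S\Sigma$, $1\leq j\leq k$, be
smooth maps. Assume that for each $p$ the points $v_1(p),\dots,v_k(p)$ lie over
distinct points of $\Sigma$. Then for generic $\psi\in\Cont$, with lift
$\varphi$, the system
\[
\varphi(v_j(p))=w_j(p),\qquad1\leq j\leq k,
\]
has surjective linearization at each solution $p\in P$. In particular it has no
solution if $\dim P<2nk$.
\end{lem}

\begin{proof}
It suffices to show that, for compact $Q\subseteq P$, surjectivity at all
solutions in $Q$ is an open and dense condition on $\psi$. It is clearly open.

Embed $\Sigma$ in a Euclidean space and let $E$ be the space of polynomials of
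degree less than $2k$. These realize arbitrary $1$-jets at any $k$ distinct
points of $\Sigma$. Since $d(rh)=h\,dr+r\,dh$, the vector fields $X_{rh}$ with
$h\in E$ take arbitrary values at $v_1(p),\dots,v_k(p)$. Hence
\[
E\to(S\Sigma)^k,\qquad h\mapsto\big(\varphi\circ\phi_1^{rh}(v_j(p))\big)_j
\]
is a submersion at $h=0$, and therefore at all small $h$, uniformly for $p$
near $Q$. By Sard's theorem (parametric transversality), the lift
$\varphi\circ\phi_1^{rh}$ satisfies the condition for almost every small $h$.
\end{proof}

Call a translated pair \textbf{non-degenerate} if the linearization of
\eqref{eq:pair} there is invertible. Taking $P=\Sigma\times\R$ and $k=1$, we see
that generically all translated pairs are non-degenerate. In that case only
finitely many of them have their shift in a given bounded interval.

Next we recall the Floer theory that we use; see \cite[Section 2]{CFO}. A
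Hamiltonian $G:S^1\times X\to\R$ is \textbf{admissible of slope} $\mu$ if
$G=\mu r+\mathrm{const}$ for large $r$, where $\mu>0$ is not the period of a
closed Reeb orbit. If $a<b$ are not actions of $1$-periodic orbits of $G$, the
filtered Floer homology $\HF^{(a,b)}(G)$ is defined, by a small perturbation
when $G$ is degenerate. It has the following standard properties.
\begin{enumerate}
\item[(F1)] If the orbits with action in $(a,b)$ are non-degenerate, then their
number is at least $\dim\HF^{(a,b)}(G)$.
\item[(F2)] For $a\leq a'$ and $b\leq b'$ there is a natural map
$\HF^{(a,b)}(G)\to\HF^{(a',b')}(G)$, which commutes with the continuation maps
of increasing homotopies. It is an isomorphism if no orbit has action in
$[a,a']\cup[b,b']$.
\item[(F3)] If $G$ and $G'$ have the same slope and $|G-G'|\leq c$, then the
natural map $\HF^{(a,b)}(G)\to\HF^{(a+2c,b+2c)}(G)$ factors through
$\HF^{(a+c,b+c)}(G')$. The factors are the continuation maps for
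$G\leq G'+c\leq G+2c$.
\end{enumerate}
Only countably many Hamiltonians will occur. Their action values form a null
set, and all end points of intervals are tacitly chosen outside it.

\begin{thm}[{\cite[Theorem 1.5]{CFO}}]\label{thm:CFO}
Let $V^{(a,b)}=\varinjlim_H\HF^{(a,b)}(H)$, where $H$ runs through the
admissible Hamiltonians that are negative on $\Sigma$, ordered pointwise. Then
\[
\RFH(\Sigma,X)\cong\varinjlim_{b\to\infty}\ \varprojlim_{a\to-\infty}V^{(a,b)}.
\]
\end{thm}

Both sides are invariant under deformations of $\alpha$ \cite{CF,CO}, so
$\alpha$ may be degenerate here. One may use all loops or only the contractible
ones, and one may take the limits degree by degree. The argument below applies
to each of these conventions.

Fix a smooth function $f:(0,\infty)\to[0,\infty)$ with
\[
f(r)=\tfrac12(r-1)^2\qquad\text{on }[\tfrac12,\tfrac32],
\]
which is constant near $0$, non-increasing on $(0,1]$, convex on $[1,\infty)$,
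and of slope $1$ for large $r$. Extend $f(r)$ by a constant to a function $F$
on $X$. Let $\mu\geq1$ run through a sequence of non-periods increasing to
infinity, and put
\[
H_\mu:=\mu F-1/\mu .
\]
Since $F$ vanishes on $\Sigma$, is positive elsewhere and grows linearly, the
$H_\mu$ are cofinal in the limit defining $V^{(a,b)}$. The next lemma is the
heart of the proof.

\begin{lem}\label{lem:orbits}
For every $\psi\in\Cont$ there are a constant $C$ and admissible Hamiltonians
$G_\mu$ of slope $\mu$, with $|G_\mu-H_\mu|\leq C$, such that the following
holds. The $1$-periodic orbits $v$ of $G_\mu$ with
$|\mathcal{A}_{G_\mu}(v)|<\mu/8-C$ correspond injectively to translated pairs
$(x,\tau)$ of $\psi$ with
\[
\tfrac12|\tau|\leq|\mathcal{A}_{G_\mu}(v)|\leq2|\tau| ,
\]
and $v$ is non-degenerate if $(x,\tau)$ is.
\end{lem}

\begin{proof}
Join $\id$ to $\psi$ by a contact isotopy that is stationary near $t=0$ and
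$t=1$. Let $rh_t$ generate its lift $\varphi_t$. Let $K_t=\beta(r)rh_t$, where
$\beta$ has compact support in $(0,\infty)$ and equals $1$ near all the sets
$\varphi_t(\Sigma\times[\frac12,\frac32])$. Extend $K$ by zero to $X$ and set
\[
G_\mu:=\mu F+K_t\circ\phi^{\mu F}_{-t},\qquad
C:=1+\max|K|+\max|\lambda(X_K)-K| .
\]
Then $G_\mu$ is admissible of slope $\mu$ and $|G_\mu-H_\mu|\leq C$. Its flow is
$\phi^{\mu F}_t\circ\phi^K_t$.

The function $\mathfrak{a}:=\lambda(X_F)-F$ equals $rf'-f$ on $S\Sigma$ and is
invariant under the flow of $F$. Cartan's formula gives
$(\phi^{\mu F}_t)^*\lambda=\lambda+t\mu\,d\mathfrak{a}$. Write a $1$-periodic
orbit as $v(t)=\phi^{\mu F}_t(w(t))$, where $w(t)=\phi^K_t(p)$. Then
\[
\lambda(\dot v)-G_\mu(t,v)
=\frac{d}{dt}\big(t\mu\,\mathfrak{a}(w)\big)+(\lambda(X_K)-K)(t,w).
\]
Since $\mathfrak{a}(w(1))=\mathfrak{a}(v(1))=\mathfrak{a}(p)$, we obtain
\begin{equation}\label{eq:action}
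\mathcal{A}_{G_\mu}(v)=\mu\,\mathfrak{a}(p)+\int_0^1(\lambda(X_K)-K)(t,w)\,dt .
\end{equation}
Below the level $r=\frac12$ we have $\mathfrak{a}\leq-F\leq-\frac18$. Above
$r=\frac32$ convexity gives $\mathfrak{a}\geq\frac58$. So
$|\mathcal{A}_{G_\mu}(v)|<\mu/8-C$ forces $p=(x,r)$ with $\frac12<r<\frac32$.

Near such a point $\phi^K_t=\varphi_t$, and the fixed point equation reads
\[
\varphi(x,r)=(\phi^\alpha_{\mu(1-r)}(x),r).
\]
Divide the second components by $r$ and use $\tau=\mu(1-r)$ as a coordinate in
place of $r$. The equation becomes \eqref{eq:pair}. This gives the injective
correspondence and the claim about non-degeneracy. Finally, $K=rh_t$ near $w$,
so the integrand in \eqref{eq:action} vanishes. Therefore
\[
\mathcal{A}_{G_\mu}(v)=\tfrac\mu2(r^2-1)=-\tfrac{r+1}2\,\tau .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:finite}
Let $\psi\in\Cont$. If $\psi$ has no translated pair, then $\RFH(\Sigma,X)=0$.
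If its time shifts are bounded, then $\RFH(\Sigma,X)$ is finite dimensional.
\end{prop}

\begin{proof}
We claim that there is a number $N$, equal to $0$ in the first case, such that
\begin{equation}\label{eq:bound}
\dim\HF^{(a+C,b+C)}(G_\mu)\leq N
\end{equation}
whenever $-a$ and $b$ are large and $\mu$ is large in terms of $a$ and $b$. In
the first case this is immediate from Lemma~\ref{lem:orbits} and (F1).

In the second case choose $D>0$ with $2|\tau|<D$ for all time shifts $\tau$ of
$\psi$. Choose also $\psi'\in\Cont$ with only non-degenerate translated pairs.
Let $G'_\mu$ be its Hamiltonians, and enlarge $C$ so that it serves for both
maps. Let $N$ be the number of translated pairs of $\psi'$ with
$|\tau|\leq2D+4C$. By Lemma~\ref{lem:orbits}, no orbit of $G_\mu$ has
$D\leq|\mathcal{A}_{G_\mu}|<\mu/8-C$. So for large $\mu$, property (F2) shows
that the natural map
\[
\HF^{(-D-4C,D)}(G_\mu)\longrightarrow\HF^{(-D,D+4C)}(G_\mu)
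\]
is an isomorphism, and that both groups are isomorphic to the one in
\eqref{eq:bound}. By (F3) with $c=2C$, this map factors through
$\HF^{(-D-2C,D+2C)}(G'_\mu)$. That group has dimension at most $N$ by
Lemma~\ref{lem:orbits} and (F1). This proves the claim.

By \eqref{eq:bound} and (F3), the natural map
$\HF^{(a,b)}(H_\mu)\to\HF^{(a+2C,b+2C)}(H_\mu)$ has rank at most $N$ for all
large $\mu$. Hence so does its direct limit
\begin{equation}\label{eq:shift}
V^{(a,b)}\longrightarrow V^{(a+2C,b+2C)} .
\end{equation}
Now let $W$ be a finite dimensional subspace of the double limit in
Theorem~\ref{thm:CFO}, and lift it to $\varprojlim_aV^{(a,b)}$ for some large
$b$. The lift injects into $\varprojlim_aV^{(a,b+2C)}$. Being finite
dimensional, it injects into $V^{(a+2C,b+2C)}$ once $-a$ is large. This
injection factors through \eqref{eq:shift}, so $\dim W\leq N$. Thus
$\dim\RFH(\Sigma,X)\leq N$.
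\end{proof}

For statement 1 we use a classical fact about Lagrangian intersections.

\begin{thm}[{\cite{Sik}, \cite[Section 2]{Vit}}]\label{thm:Vit}
Let $L\subseteq T^*S^m$, $m\geq1$, be Hamiltonian isotopic to the zero section
$S^m$, and let $u$ be a primitive of $p\,dq|_L$. If $u$ is constant on
$L\cap S^m$, then $L=S^m$.
\end{thm}

Indeed, $L$ has a generating function quadratic at infinity, and by hypothesis
this function has only one critical value. The minimax values of the unit and
of the top class of $S^m$ then agree. By Lusternik--Schnirelmann theory the
critical set projects onto $S^m$, so $S^m\subseteq L$.

\begin{prop}\label{prop:euclid}
Every compactly supported contactomorphism $\sigma\neq\id$ of
$(\R^{2n-1},\astd)$ has a translated pair with non-zero time shift.
\end{prop}

\begin{proof}
Write $\sigma(x,y,z)=(x',y',z')$ and $\sigma^*\astd=\rho\astd$. Following Bhupal
\cite{Bhu}, put
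\begin{equation}\label{eq:graph}
q=(x,y',z),\qquad p=(y'-\rho y,\ x-x',\ \rho-1),\qquad u=z'-z-y'\cdot(x'-x).
\end{equation}
Differentiating gives
\begin{equation}\label{eq:contact}
du-p\,dq=(dz'-y'\cdot dx')-\rho\,(dz-y\cdot dx)=0 .
\end{equation}
From $(q,p)$ one recovers $x$, $z$, $\rho$ and then $y$ smoothly. So $(q,p)$ is
an exact Lagrangian \emph{embedding}, and outside a compact set it is the
inclusion of the zero section. Adding a point at infinity, where $u=0$, we get
a closed exact Lagrangian $L\subseteq T^*S^{2n-1}$. The points with $p=0$ are
the translated points of $\sigma$, and $u$ is their time shift. Moreover
$L\neq S^{2n-1}$, since $p\equiv0$ would give $u\equiv0$ and $\sigma=\id$.

If $\sigma$ is the end point of a compactly supported contact isotopy, the same
construction joins $L$ to the zero section through embedded exact Lagrangians.
Such an isotopy is Hamiltonian, and Theorem~\ref{thm:Vit} finishes the proof.

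In general, let $\theta$ be a translation in $z$ that moves the support of
$\sigma$ off itself. Cutting off the Reeb flow gives a compactly supported
contact isotopy $\theta_t$ with $\theta_1=\theta$ near this support. The
preceding case applies to $\sigma\theta\sigma^{-1}\theta^{-1}$, which is the end
point of the isotopy $\sigma\theta_t\sigma^{-1}\theta_t^{-1}$. This map consists
of $\sigma$ and a translate of $\sigma^{-1}$, with disjoint supports. So
$\sigma$ or $\sigma^{-1}$ has a non-zero time shift. The shifts of
$\sigma^{-1}$ are the negatives of those of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1.) Extend $\mathtt{x}^{-1}\circ\psi\circ\mathtt{x}$ by the identity to a
contactomorphism $\sigma$ of $\R^{2n-1}$. Proposition~\ref{prop:euclid} gives a
translated point $p$ of $\sigma$ with $\sigma(p)\neq p$. Both $p$ and
$\sigma(p)$ lie in $\Omega$, and hence so does the Reeb segment between them.
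Thus $\mathtt{x}(p)$ is a translated point of $\psi$. It is moved by $\psi$, so
it lies in the interior of the support.

\medskip
(2.) This is the first assertion of Proposition~\ref{prop:finite}.

\medskip
(3.) If $\psi$ has finitely many translated points and none lies on a closed
Reeb orbit, then it has finitely many time shifts. By
Proposition~\ref{prop:finite}, $\RFH(\Sigma,X)$ is then finite dimensional.

\medskip
(4.) A non-degenerate form has countably many closed Reeb orbits $\gamma$. A
translated point on $\gamma$ gives a solution of $\varphi(x,1)=(y,1)$ with
$(x,y)\in\gamma\times\gamma$. Since $2<2n$, Lemma~\ref{lem:generic} excludes
this generically.

\medskip
(5.) Let $P_k$ be the manifold of $k$-tuples of points
$p_j=(x_j,r_j)\in S\Sigma$, $0\leq j<k$, with distinct $x_j$ and with $r_0=1$.
Its dimension is $2nk-1$. Suppose that $x$ is a translated point of both
$\psi^l$ and $\psi^m$. Put $p_j=\varphi^j(x,1)$, so that $r_l=1$. Let $k\leq m$
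be maximal such that $x_0,\dots,x_{k-1}$ are distinct. Consider the $k$
equations
\[
\varphi(p_0)=p_1,\quad\dots,\quad\varphi(p_{k-1})=p_k .
\]

If $k=m$, then $p_k=(\phi^\alpha_\tau(x_0),1)$ for some $\tau$. The unknowns
$(p_0,\dots,p_{k-1},\tau)$ lie on the hypersurface $\{r_l=1\}$ in $P_k\times\R$.

If $k<m$, then $x_k=x_0$ because $\psi$ is injective, so $p_k=(x_0,s)$ for some
$s>0$. Write $l=ik+j$ with $0\leq j<k$. Since $\varphi$ commutes with scaling,
$r_l=s^ir_j$. The unknowns $(p_0,\dots,p_{k-1},s)$ thus lie on $\{s^ir_j=1\}$,
which is a hypersurface in $P_k\times(0,\infty)$ because $(i,j)\neq(0,0)$.

In both cases we have solved a system as in Lemma~\ref{lem:generic} on a
manifold of dimension $2nk-1$. There is one such system for each triple
$(k,l,m)$, and for generic $\psi$ none of them has a solution.
\end{proof}

It remains to construct the example, which plays no part in the proof of
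Theorem~\ref{thm:main}. We find a contactomorphism of $S^3$ with exactly one
translated point, and then enlarge this point to a ball of fixed points.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
On $S^3\subseteq\mathbb{C}^2$ take
$\alpha=\operatorname{Im}(\bar v_1dv_1+\bar v_2dv_2)$, whose Reeb flow is
$v\mapsto e^{it}v$. The linear vector field
$(\dot v_0,\dot v_1,\dot v_2)=(v_2,v_2,v_0-v_1)$ preserves the Hermitian form
$|v_1|^2+|v_2|^2-|v_0|^2$. Projectivizing its flow gives the contact flow
\[
\chi_t(v)=\frac{\big(v_1+E,\ v_2+t(1-v_1)\big)}{1+E},\qquad
E=tv_2+\tfrac{t^2}2(1-v_1).
\]
It fixes $o=(1,0)$ and satisfies $\chi_t^*\alpha=|1+E|^{-2}\alpha$. Its contact
Hamiltonian is $h=2\operatorname{Im}((\bar v_1-1)v_2)$.

We claim that $o$ is the only translated point of $\chi_t$ when $t>2$. At any
other one we would have $v_1\neq1$ and $(v_1+E,v_2+t(1-v_1))=\zeta v$ with
$|\zeta|=1$. That is,
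\[
t(1-v_1)=(\zeta-1)v_2,\qquad(\zeta-1)v_1=\tfrac t2(\zeta+1)v_2 .
\]
The first equation gives $\zeta\neq1$, $v_2\neq0$ and $|1-v_1|<|v_2|$. Dividing
the second by the first shows that
\[
\frac{v_1}{1-v_1}=\frac{t^2(\zeta+1)}{2(\zeta-1)^2}
=-\frac{t^2(1+\bar\zeta)}{2|\zeta-1|^2}
\]
has non-positive real part. Hence $\operatorname{Re}v_1\leq|v_1|^2$, and so
$|1-v_1|^2\geq1-|v_1|^2=|v_2|^2$. This contradiction proves the claim.

Near $o$ introduce coordinates by
\[
v=e^{i\varepsilon^2(z-xy/2)}\big(\sqrt{1-|w|^2},\,w\big),\qquad
w=\varepsilon(x+iy/2),
\]
and let $B_R$ be the open ball of radius $R$ in these coordinates. Here
$\alpha=\varepsilon^2\astd$, and two points of the chart lie on the same Reeb
orbit of $S^3$ exactly when they have the same $(x,y)$. The function $h$ is
smooth in $(\varepsilon,x,y,z)$ and is $O(\varepsilon^3)$, because
$v_2=O(\varepsilon)$ and $v_1-1=O(\varepsilon^2)$. With respect to $\astd$ the
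flow is generated by $\varepsilon^{-2}h$. Therefore $\chi_t\to\id$ in
$C^\infty(\bar B_5)$ as $\varepsilon\to0$, uniformly for $t\in[0,3]$.

For small $\varepsilon$ we may thus use $q$ from \eqref{eq:graph} as a
coordinate, and describe $\chi_t$ by $u=g_t(q)$ and $p=dg_t(q)$. The functions
$g_t$ on $B_4$ tend to $0$ in $C^\infty$ as $\varepsilon\to0$. They satisfy
$g_0=0$ and $g_t(0)=0$, and by the claim $0$ is the only critical point of
$g_3$. Conversely, let $g$ be any $C^\infty$-small function on $B_4$. Setting
$u=g(q)$ and $p=dg(q)$ and solving \eqref{eq:graph} defines an embedding
$(x,y,z)\mapsto(x',y',z')$ of $\bar B_3$ close to the identity. It is contact by
\eqref{eq:contact}, and its translated points are the critical points of $g$ in
$\bar B_3$.

Fix a smooth radial map $\kappa:\R^3\to\R^3$, independent of $\varepsilon$,
which vanishes on $\bar B_1$, is the identity outside $B_2$, and maps
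$\R^3\setminus\bar B_1$ diffeomorphically onto $\R^3\setminus\{0\}$. For small
$\varepsilon$ the function $g_t\circ\kappa$ defines a contact embedding that
agrees with $\chi_t$ near $\partial B_3$. Let $\psi_t$ be this embedding on
$B_3$, and $\chi_t$ elsewhere. It is a local diffeomorphism of the simply
connected manifold $S^3$, hence a contactomorphism. We have $\psi_0=\id$, and
each $\psi_t$ is the identity on $B_1$. So the isotopy is compactly supported in
$S^3\setminus\{o\}$, which is contactomorphic to the standard $\R^3$
\cite[Proposition 2.1.8]{Gei}.

The critical set of $g_3\circ\kappa$ is $\bar B_1$. Hence the set of translated
points of $\psi:=\psi_3$ is exactly $\bar B_1$, and in particular
$\psi\neq\id$. The support of $\psi$ lies in $S^3\setminus B_1$, so its interior
is disjoint from $\bar B_1$.
\end{proof}

\end{document}
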